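\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frat}{Frat}

\begin{document}
\title{A dichotomy for localizations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite groups all of whose localizations are finite. Either
every localization of a finite group $H$ is a quotient of $H$, or every
torsion-free group embeds in some localization of $H$, and a finite test on the
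homomorphisms from $H$ to its quotients decides which. The second case includes
all non-nilpotent groups and the quaternion group of order~$16$. We deduce that
a proper variety generated by finite or solvable groups is closed under
localization exactly when its members are nilpotent of class at most~$2$.
\end{abstract}

\section*{Introduction}

By a {\em localization} of a group $H$ we mean a homomorphism $\eta: H\to G$
for which
$$
\eta^*: \Hom(G,G)\longrightarrow \Hom(H,G)
$$
is bijective. We use the same word for the group $G$. These are the maps
produced by idempotent functors on the category of groups, and the basic problem
is to decide how much of the structure of $H$ passes to $G$; see the survey
\cite{Cas}.

Commutativity and nilpotency of class at most $2$ are preserved
\cite[Theorem~3.3]{Lib2}. Finiteness \cite{Lib1}, solvability \cite{OS} and
simplicity \cite{RSV} are not. Non-abelian finite simple groups even have
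localizations of arbitrarily large cardinality, by work of G\"obel,
Rodr\'{\i}guez and Shelah \cite{GRS,GS}; see also \cite{Prz}. Rodr\'{\i}guez,
Scherer and Viruel asked in \cite[Section~2]{RSV2} whether the same holds for
finite perfect groups. At the other extreme, Farjoun asked whether every
localization of a finite $p$-group is surjective. Aschbacher \cite{Asc} proved
this when $G$ is finite and $H$ is metabelian or of class at most~$3$. Recently
Ivanov and Kadantsev \cite{IK} found, for each odd $p$, a group of order $p^6$
with a countable non-nilpotent localization.

These results concern particular families of groups. Here we decide for every
finite group whether its localizations must be surjective, finite, nilpotent, or
bounded in size. Call a finite group $H$ {\em wild} if there are a normal
subgroup $R$ of $H$ and a finite group $Q$ such that
\begin{enumerate}
\item[(W1)] some homomorphism $H\to Q$ is non-trivial on $R$;
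\item[(W2)] every homomorphism $H\to Q$ which is trivial on $[R,H]$ is trivial
on $R$.
\end{enumerate}
Otherwise call $H$ {\em tame}. One can always take $Q$ to be a quotient of $H$,
so this is a finite test.

\bigskip\noindent
{\bf Theorem \ref{main}} {\it Let $H$ be a finite group. If $H$ is tame, then
$H$ is nilpotent and every localization of $H$ is surjective. If $H$ is wild,
then every torsion-free group embeds in some localization of $H$.}

\bigskip

In particular every finite non-nilpotent group has arbitrarily large
localizations, which answers the question of \cite{RSV2}. They can be chosen
injective when the center is trivial (Corollary~\ref{injective}). Both cases
occur among $2$-groups: the dihedral groups are tame, and the generalized
quaternion groups of order at least $16$ are wild. The latter answer
\cite[Question~4]{IK} negatively.

In the last section we show that a wild group can be built from any finite group
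which is not nilpotent of class at most $2$. This explains why the known
preservation theorems for laws stop at class $2$.

\bigskip\noindent
{\bf Theorem \ref{laws}} {\it Let $\mathcal C$ be a class of groups closed under
subgroups, quotients, finite direct products and localizations. If $\mathcal C$
contains a finite or solvable group which is not nilpotent of class at most $2$,
then $\mathcal C$ is the class of all groups.}

\bigskip

Our treatment of tame groups extends the argument known for class $2$. For wild
groups we follow the general plan of \cite{GRS,GS}, which is to construct a rigid
group by combinatorial means. We take two ideas from \cite{IK}: gluing $H$ to an
auxiliary group along a normal subgroup inside a semidirect product, and using a
relation module to see that this subgroup survives. Graphs were encoded in groups,
with applications to localization, in \cite{Prz2}. The main difference from these
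constructions is that we never describe the localization itself. We only produce a
homomorphism $f$ with source $H$ and certain $f$-local groups. So no
endomorphism of $H$ has to be extended by hand, and classical small cancellation
theory is enough.

\section{Tame groups and preservation of finiteness}

We write $c_g(x)=gxg^{-1}$, $[x,y]=xyx^{-1}y^{-1}$ and $[x,y,z]=[[x,y],z]$. The
upper and lower central series are denoted by $Z_i$ and $\gamma_i$. Given
$f:H\to K$, a group $T$ is {\em $f$-local} if $f^*:\Hom(K,T)\to\Hom(H,T)$ is
bijective. Products of $f$-local groups are $f$-local. Every group admits a
universal homomorphism to an $f$-local group \cite[Theorem~1.39]{AR}, and by the
universal property this homomorphism is a localization.

\begin{lemma}
\label{minimal}
Let $H$ be a finite group.
\begin{enumerate}[\rm (1)]
\item If $H$ is not nilpotent, it is wild.
\item If $H$ is wild, then $R$ and $Q$ can be chosen so that every
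$\varphi:H\to Q$ with $\varphi(R)\neq 1$ is surjective and satisfies
$\varphi(R)\not\subseteq Z(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $Q=H$ and let $R=[R,H]$ be the last term of the lower central
series. For (2) fix $R$ and take $Q$ of least order. If $\varphi(R)\ne 1$, then
$\varphi(H)$ also satisfies (W1) and (W2), so it equals $Q$. Moreover
$[\varphi(R),Q]=\varphi([R,H])\neq 1$ by (W2).
\end{proof}

The next lemma allows us to pass through one central extension at a time.

\begin{lemma}
\label{central}
Let $\eta:H\to G$ be a homomorphism, $T$ an $\eta$-local group, and
$\psi:G\to T$ a homomorphism such that $P=\psi\eta(H)$ is finite and nilpotent.
Suppose that there is a homomorphism $\rho:G\to P/Z(P)$ such that $\rho\eta$ is
the reduction of $\psi\eta$ modulo $Z(P)$. Then $\psi(G)=P$.
\end{lemma}

\begin{proof}
Put $D=\psi(\Ker\rho)$. As $\rho\eta$ is onto, we have
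$G=\Ker\rho\cdot\eta(H)$ and $\psi(G)=DP$. We show by induction on $i$ that $D$
centralizes $Z_i(P)$. If this holds for $i$, then for each $g\in G$ the element
$\psi(g)$ normalizes $Z_i(P)$ and acts on it as $\rho(g)$ does. Fix
$x\in Z_{i+1}(P)$. The commutator $\delta(g)=[x,\rho(g)]$ is a well-defined
element of $Z_i(P)$, and
$$
\delta(gg')=\delta(g)\,\psi(g)\delta(g')\psi(g)^{-1}.
$$
Hence $g\mapsto\delta(g)\psi(g)$ is a homomorphism $G\to T$. It agrees with
$c_x\psi$ on $\eta(H)$, and so everywhere. Evaluating on $\Ker\rho$ shows that $x$
centralizes $D$, which completes the induction.

Thus $D$ centralizes $P$. For $d\in D$ the maps $c_d\psi$ and $\psi$ agree on
$\eta(H)$, so $D$ is central in $\psi(G)$. With $n=|P|$, the $n$th power map is
therefore an endomorphism of $\psi(G)=DP$. It is trivial on $P$, hence trivial by
locality. So $\psi(G)/P$ is abelian of exponent dividing $n$. If it were
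non-trivial, it would map onto a subgroup of prime order of $P$. This would give a
non-trivial homomorphism $G\to T$ which is trivial on $\eta(H)$, a contradiction.
\end{proof}

\begin{proposition}
\label{tame}
Every localization $\eta:H\to G$ of a tame group is surjective.
\end{proposition}

\begin{proof}
By Lemma~\ref{minimal}, $H$ is nilpotent. Let $Q=\eta(H)$ and $R_0=H$, and let
$R_{i+1}$ be the intersection of the kernels of all homomorphisms $H\to Q$ which
are trivial on $[R_i,H]$. By induction $R_{i+1}\subseteq R_i$. The sequence
stabilizes at a subgroup $R$ satisfying (W2). So (W1) fails, and in particular
$\eta(R)=1$.

We construct homomorphisms $\psi_i:G\to H/R_i$ such that $\psi_i\eta$ is the
projection, starting with the trivial map $\psi_0$. The group $P=H/R_{i+1}$ embeds
in a direct power of $Q$, hence in a direct power $T$ of $G$. Since $T$ is
$\eta$-local, the projection $H\to P$ extends to $\psi_{i+1}:G\to T$. Since
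$R_i/R_{i+1}$ is central in $P$, the map $\psi_i$ induces a map $\rho$ as in
Lemma~\ref{central}. Hence $\psi_{i+1}$ takes values in $P$.

For large $i$ the composite $G\to H/R\to Q\subseteq G$ is an endomorphism of $G$
extending $\eta$. It must be the identity, so $G=Q$.
\end{proof}

\begin{example}
\label{examples}
Finite groups of class at most $2$ and dihedral $2$-groups are tame. Indeed, for
each non-trivial quotient $Q$ of such a group, the kernels of the non-surjective
endomorphisms of $Q$ intersect inside $Z(Q)$, which is incompatible with
Lemma~\ref{minimal}(2). In class at most $2$ use the maps $x\mapsto[x,y]$. For a
non-abelian dihedral $2$-group use an embedding of $Q/Z(Q)$ in $Q$.

On the other hand, suppose that $H'$ is not central and that every endomorphism
of $H$ is bijective or trivial on $H'$. Then $H$ is wild, with $R=H'$ and $Q=H$.
The groups of \cite[Section~2]{IK} have this property. So does a generalized
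quaternion group $H$ of order at least $16$: a non-injective endomorphism factors
through the dihedral group $H/Z(H)$, which is generated by involutions, while $H$
has only one involution.
\end{example}

\section{Rigid small cancellation quotients}
\label{construction}

In this section and up to Proposition~\ref{large} we fix a finite group $H$, a
normal subgroup $R$, a finite set $\cQ$ of finite groups, and a torsion-free group
$X_0$. A homomorphism defined on $H$ is {\em active} if it is non-trivial on $R$.
We assume:
\begin{enumerate}
\item[$(*)$] There is an active homomorphism from $H$ to some member of $\cQ$.
Every active $\varphi:H\to Q$ with $Q\in\cQ$ is surjective, and $\varphi(R)$ is
not central in $Q$.
\end{enumerate}
Call two active homomorphisms $H\to Q$ equivalent if their restrictions to $R$
are conjugate under $Q$. Let $\Pi_Q$ be a set of representatives, and let $\Pi$ be
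the disjoint union of the $\Pi_Q$. For $\pi\in\Pi_Q$ put
$$
Q_\pi=Q,\qquad W_\pi=\pi(R),\qquad C_\pi=C_Q(W_\pi),\qquad P_\pi=Q/C_\pi .
$$
By $(*)$ the subgroups $W_\pi$ and $C_\pi$ are normal in $Q$, and $P_\pi\ne1$.

We begin by enlarging $X_0$, which we may assume to have infinite cardinality
$\kappa$. By \cite{HNN}, an infinite torsion-free group embeds in a torsion-free
group of the same cardinality in which all non-trivial elements are conjugate. Let
$X_{n+1}$ be such a group containing $X_n\times A_n$, where $A_n$ is free abelian
with a fixed basis of size $\kappa$. Put $X=\bigcup X_n$. Then $X$ is torsion-free
and its non-trivial elements are all conjugate. In particular $X$ is simple and has
trivial center.

\begin{lemma}
\label{fixed}
Let $X$ act by cellular isometries on a {\rm CAT(0)} Euclidean polyhedral complex
with finitely many shapes of cells, for instance a tree. If every non-trivial
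element fixes at most one point, then $X$ fixes exactly one point.
\end{lemma}

\begin{proof}
Cellular isometries of such a complex are semisimple \cite{Bri}: each one fixes a
point or translates along an axis. Since $x\neq1$ is conjugate to $x^2$, its
translation length is zero, so it has a unique fixed point. Commuting non-trivial
elements have the same fixed point. Finally, any two elements of $X$ centralize
some $A_n$.
\end{proof}

Every set carries a binary relation which is preserved by no self-map other than
the identity \cite{VPH}. Fix such a relation $E\subseteq X\times X$. Let $J_\pi$
be the set of quadruples $j=(\pi,(a,b),q,w)$ with
$$
(a,b)\in E,\qquad q\in Q_\pi\setminus C_\pi,\qquad w\in W_\pi,\qquad
wq\notin C_\pi .
$$
There are at most $\kappa$ quadruples altogether. For each of them choose $n$ with
$a,b\in X_n$ and a basis element $u_j$ of $A_n$, in such a way that all the $u_j$
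are distinct, also for different $\pi$. Put
$$
x_{j,i}=u_j^{\,i}\quad(1\le i\le 48),\qquad x_{j,49}=u_j^{49}a,\qquad
x_{j,50}=u_j^{50}b .
$$
The element $x_{j,i}^{\pm1}$ lies in $X_{n+1}\setminus X_n$ and has component
$u_j^{\pm i}$ in $A_n$. Therefore
\begin{equation}
\label{distinct}
\mbox{the elements $x_{j,i}^{\pm1}$ are non-trivial and pairwise distinct.}
\end{equation}
Let $X_\pi$ be a copy of $X$. Define $B_\pi$ as the quotient of
$Q_\pi*_{C_\pi}(C_\pi\times X_\pi)$ by the relators
$$
s_j=x_{j,1}\,q\,x_{j,2}\,q^{-1}\,x_{j,3}\,q\,x_{j,4}\,q^{-1}\cdots
x_{j,49}\,q\,x_{j,50}\,q^{-1}w^{-1}\qquad(j\in J_\pi).
$$
Let $\Gamma_\pi$ be the quotient of $B_\pi$ by the image of $C_\pi$, and denote
reduction modulo $C_\pi$ by a bar. For the rest of this section we drop the
subscript $\pi$. Thus $\Gamma=(P*X)/N$, where $N$ is the normal closure of the
words $\bar s_j$. These are cyclically reduced of length $100$, where length means
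the number of letters in the free product normal form.

\begin{lemma}
\label{cancellation}
The groups $P$ and $X$ embed in $\Gamma$, and the following hold.
\begin{enumerate}[\rm (1)]
\item A cyclically reduced element of $N$ of length $100$ is a cyclic permutation
of some $\bar s_j^{\pm1}$.
\item If $p\in P$ and $y\in X$ are non-trivial, then $py$ has infinite order in
$\Gamma$.
\item If $y_1,\dots,y_{50}\in X$ are non-trivial and $t\in\Gamma$ satisfies
$y_1ty_2t^{-1}\cdots y_{49}ty_{50}t^{-1}=1$, then $t\in XPX$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{distinct}), a weakly cyclically reduced conjugate of one of the
$\bar s_j^{\pm1}$ is determined by its first three letters. So pieces have length
at most $3$, and the symmetrized set of relators satisfies $C'(\lambda)$ with
$\lambda=1/25$. Greendlinger's lemma for free products \cite[Theorem~V.9.3]{LS}
says that the normal form of a non-trivial element of $N$ then contains more than
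the fraction $1-3\lambda$ of a symmetrized relator. We use only this consequence:
\begin{enumerate}
\item[(G)] Every non-trivial element of $N$ contains $80$ consecutive letters of a
cyclic permutation of some $\bar s_j^{\pm1}$.
\end{enumerate}
The embeddings follow at once. So does (2), since no letter from $X$ is repeated
in a relator.

For (1), write the element as $usv$, where $s$ has length $80$ and $ss'$ is a
cyclic permutation of $\bar s_j^{\pm1}$. Then $(ss')^{-1}svu$ lies in $N$ and has
length at most $40$. By (G) we get $svu=ss'$.

For (3), suppose that $t\notin XPX$. Let $g$ be a shortest word representing an
element of $XtX$. It begins and ends with letters from $P$ and has length at
least~$3$. After replacing the $y_i$ by conjugates in $X$, the word
$y_1gy_2g^{-1}\cdots y_{50}g^{-1}$ lies in $N$ and is in normal form. Take a
subword as in (G). For $i>1$, the letters two places before and two places after
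$y_i$ are mutually inverse elements of $X$. By (\ref{distinct}) they do not both
belong to the subword. Hence its middle $76$ letters avoid the displayed letters
$y_i$, and lie in a single occurrence of $g^{\pm1}$. The relator allows us to
replace them by $24$ letters, contrary to the choice of $g$.
\end{proof}

We next use the polygonal complex of the presentation; compare \cite{MS}.

\begin{lemma}
\label{complex}
The group $\Gamma$ acts by cellular isometries on a complete {\rm CAT(0)} Euclidean
complex $Y$ with finitely many shapes of cells. The points with non-trivial
stabilizer form two orbits, $\Gamma/P$ and $\Gamma/X$, and every non-trivial
element fixes at most one point. Moreover $N/[N,N]$ is the free $\Z\Gamma$-module
on the classes of the $\bar s_j$.
\end{lemma}

\begin{proof}
Since $P$ and $X$ embed in $\Gamma$, the group $N$ acts freely on the Bass--Serre
tree of $P*X$. The quotient graph $Y^1$ has fundamental group $N$. Its vertex set
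is $\Gamma/P\sqcup\Gamma/X$, and each $g\in\Gamma$ is an edge joining $gP$ to
$gX$. For each $g\in\Gamma$ and each relator
$\bar s_j=x_1p_1\cdots x_{50}p_{50}$, attach a $2$-cell along the closed path with
edges $g,\,gx_1,\,gx_1p_1,\dots$. The resulting complex $Y$ is simply connected, and
$\Gamma$ permutes its edges and its $2$-cells freely.

Make each $2$-cell a regular Euclidean $50$-gon of side $2$, with corners in
$\Gamma/X$ and midpoints of sides in $\Gamma/P$. (Cone it from its center to obtain
convex cells.) The link of a vertex $gP$ has edges of length a straight angle, and
it has no loops because $p_i\neq1$. The link of the vertex $X$ has vertex set $X$,
with one edge from $y$ to $yx_{j,i}$ for each $y$, $j$ and $i$. By (\ref{distinct})
it has no loops or multiple edges, and its edges are longer than a third of a full
turn. So every circuit in a link has length at least a full turn. By the link
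criterion, $Y$ is complete and CAT(0) \cite[I.7.50, II.5.4, II.5.6]{BH}.

The fixed set of a non-trivial element is convex and consists of vertices, so it has
at most one point. Finally $Y$ is contractible, so the boundary map from its
cellular $2$-chains to $H_1(Y^1)=N/[N,N]$ is an isomorphism.
\end{proof}

Let $M=M_\pi$ be the normal closure of $X$ in $B$. It is generated by the conjugates
of $X$ under $Q$, and it centralizes $C$.

\begin{lemma}
\label{lift}
The groups $Q$ and $C\times X$ embed in $B$, as the preimages of the subgroups $P$
and $X$ of $\Gamma$. Moreover $W\subseteq M$.
\end{lemma}

\begin{proof}
Let $\tilde N$ be the normal closure of the $s_j$ in $Q*_C(C\times X)$. For the
first assertion it suffices to show that $D=\tilde N\cap C$ is trivial. The
centralizer of the normal subgroup $C$ is normal and contains $X$ and $W$, so it
contains $\tilde N$. Thus $\tilde N$ is a central extension of the free group $N$
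by $D$, and $\tilde N\cong D\times N$. So $D$ is isomorphic to the kernel of
$$
\tilde N/[\tilde N,\tilde N]\longrightarrow N/[N,N].
$$
This is a map of $\Z\Gamma$-modules. The classes of the $s_j$ generate its source,
and by Lemma~\ref{complex} they map to a basis of its target. Hence $D=1$.

Let $w\in W$. There is $q\notin C$ with $wq\notin C$. This is clear if $w\in C$.
Otherwise $W$ is non-abelian, so $P$ contains the non-cyclic group $W/Z(W)$ and has
more than two elements. The relator $s_j$ of any quadruple ending in $q,w$ shows
that $w\in M$.
\end{proof}

\section{Large localizations of wild groups}

Fix $Q\in\cQ$. Let $T=T_Q$ be the free product of the groups $B_\rho$,
$\rho\in\Pi_Q$, amalgamated over $Q$. If $\Pi_Q$ is empty, this means $T=Q$. The
group $T$ acts on a tree whose vertices are the cosets of $Q$ and of the $B_\rho$,
with $tQ$ joined to each $tB_\rho$; see \cite{Ser}. The edge stabilizers are the
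conjugates of $Q$, so an element of infinite order fixes at most one point.

\begin{lemma}
\label{amalgam}
The group $T$ has the following properties.
\begin{enumerate}[\rm (1)]
\item Every finite subgroup is conjugate into $Q$, and $N_T(Q)=Q$.
\item Every non-trivial homomorphism $X\to T$ is injective, and its image is
conjugate into some $X_\rho$.
\item The centralizer of $X_\rho$ is $C_\rho$.
\item If $t\notin B_\rho$, then $X_\rho$ and $tX_\rho t^{-1}$ generate their free
product.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite group acting on a complete CAT(0) space fixes a point
\cite[II.2.8]{BH}. Apply this first to the tree and then to the complex $Y_\rho$ of
Lemma~\ref{complex}. As $X$ is torsion-free, the first claim follows. If
$t\notin Q$ normalizes $Q$, then $Q$ fixes the path from $Q$ to $tQ$. Its first
vertices are $Q$, $B_\rho$, $bQ$, for some $\rho$ and some
$b\in B_\rho\setminus Q$. Then the non-trivial group $P_\rho$ fixes the distinct
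vertices $P_\rho$ and $\bar bP_\rho$ of $Y_\rho$, which is impossible.

(2) The map is injective since $X$ is simple. By Lemma~\ref{fixed} for the tree, its
image is conjugate into some $B_\rho$, and there it meets the finite group $C_\rho$
trivially. By the same lemma for $Y_\rho$, it is conjugate into
$C_\rho\times X_\rho$. Its projection to $C_\rho$ is trivial.

(3) The centralizer preserves the unique fixed point of $X_\rho$ in the tree, and
then the one in $Y_\rho$. So it lies in $C_\rho\times X_\rho$, and $Z(X)=1$.

(4) The two groups fix distinct vertices of the tree, and their non-trivial elements
fix no edge. The ping-pong lemma applies.
\end{proof}

For $\pi\in\Pi$, let $h\in H$ act on $M_\pi$ as conjugation by $\pi(h)$. Given
$\varphi:H\to T$, a homomorphism $\theta$ from a group with an $H$-action to $T$ is
{\em $\varphi$-equivariant} if $\theta(h\cdot m)=c_{\varphi(h)}\theta(m)$ for all $h$
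and $m$. The next proposition is the purpose of the relators.

\begin{proposition}
\label{rigid}
Let $\pi\in\Pi$, let $\varphi:H\to T$ be any homomorphism, and let
$\theta:M_\pi\to T$ be non-trivial and $\varphi$-equivariant. Then $\pi\in\Pi_Q$.
After conjugating the pair $(\varphi,\theta)$ by an element of $T$, the map $\theta$
is the inclusion and $\varphi(H)\subseteq Q$.
\end{proposition}

\begin{proof}
The translates of $X_\pi$ under $H$ generate $M_\pi$, so $\theta$ is non-trivial on
$X_\pi$. By Lemma~\ref{amalgam}(2) we may assume that $\theta$ restricts to an
injection $\alpha:X_\pi\to X_\rho$ with $\rho\in\Pi_Q$. We regard $\alpha$ as an
endomorphism of $X$.

Let $h\in H$ be such that $q=\pi(h)\notin C_\pi$, and put $t=\varphi(h)$. For
$(a,b)\in E$ let $j=(\pi,(a,b),q,1)$. Applying $\theta$ to the relation $s_j=1$ gives
\begin{equation}
\label{relation}
\alpha(x_{j,1})\,t\,\alpha(x_{j,2})\,t^{-1}\cdots
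\alpha(x_{j,49})\,t\,\alpha(x_{j,50})\,t^{-1}=1 .
\end{equation}
By Lemma~\ref{amalgam}(4) we have $t\in B_\rho$. By Lemma~\ref{cancellation}(3) we
can write $\bar t=xpx'$ with $x,x'\in X_\rho$ and $p\in P_\rho$. We fix such an
expression, independently of $(a,b)$. Note that $\bar t$ has finite order. If $p=1$,
then $\bar t=1$ and (\ref{relation}) gives $x_{j,1}\cdots x_{j,50}=1$. This is false,
since that product is $u_j^{1275}ab$. So $p\neq1$, and Lemma~\ref{cancellation}(2)
forces $x'=x^{-1}$.

Put $\beta=c_x^{-1}\alpha$. By (\ref{relation}) and Lemma~\ref{cancellation}(1), the
word
$$
\beta(x_{j,1})\,p\,\beta(x_{j,2})\,p^{-1}\cdots\beta(x_{j,50})\,p^{-1}
$$
is a cyclic permutation of $\bar s_k^{\pm1}$ for some
$k=(\rho,(a',b'),q',w')\in J_\rho$. Its letters from $X$ lie in a group
$X_n\times\langle u_k\rangle$, and their exponents in $u_k$ form a cyclic shift of
$(1,\dots,50)$ or of $(-50,\dots,-1)$. The first $48$ of these letters are the powers
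of $\beta(u_j)$, so their exponents are $m,2m,\dots,48m$ for some $m$. Hence $m=\pm1$.
The value $-1$ is excluded, because $-1$ is followed cyclically by $-50$. So the
word is $\bar s_k$ itself, and
$$
\beta(u_j)=u_k,\qquad \beta(a)=a',\qquad \beta(b)=b',\qquad p=\bar q'.
$$
As $(a,b)\in E$ was arbitrary, $\beta$ preserves $E$ and is therefore the identity.
Then $u_j=u_k$, so $j=k$, $\rho=\pi$ and $p=\bar q$.

We have shown that $\alpha=c_x$. Since $Z(X)=1$, the element $x$ does not depend on
$h$. Conjugate $(\varphi,\theta)$ by $x^{-1}$. Now $\theta$ is the identity on
$X_\pi$, and $\varphi(h)\in\pi(h)C_\pi$ for all $h$ outside the proper subgroup
$\pi^{-1}(C_\pi)$. These elements generate $H$, so the same holds for every $h$.
Thus $\varphi(H)\subseteq Q$. As $C_\pi$ centralizes $X_\pi$, equivariance shows that
$\theta$ is the identity on each translate of $X_\pi$, hence on $M_\pi$.
\end{proof}

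We can now define the homomorphism to be inverted. Let
$\mathbf M=\prod_{\pi\in\Pi}M_\pi$, with the diagonal action of $H$. By
Lemma~\ref{lift} there is a homomorphism $\iota:R\to\mathbf M$ given by
$\iota(r)=(\pi(r))_{\pi}$. Let $K$ be the quotient of $\mathbf M\rtimes H$ by the
relations $\iota(r)=r$ for $r\in R$, and let $f:H\to K$ be the natural map. Neither
$K$ nor $f$ depends on the choice of $Q$ in $\cQ$.

\begin{proposition}
\label{local}
For every $Q\in\cQ$ the group $T=T_Q$ is $f$-local.
\end{proposition}

\begin{proof}
An extension of $\varphi:H\to T$ to $K$ is the same as a $\varphi$-equivariant
homomorphism $\theta:\mathbf M\to T$ with $\theta\iota=\varphi|_R$. For
$\pi\in\Pi_Q$, let $\theta_\pi$ be the projection $\mathbf M\to M_\pi\subseteq T$.

We first prove existence. If $\varphi(R)=1$, take $\theta$ trivial. Otherwise, by
Lemma~\ref{amalgam}(1), we may conjugate $\varphi$ so that $\varphi(H)\subseteq Q$
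and $\varphi|_R=\pi|_R$ for some $\pi\in\Pi_Q$. For $h\in H$ and $r\in R$, both
$\varphi(h)$ and $\pi(h)$ then conjugate $\pi(r)$ to $\pi(hrh^{-1})$. So
$\varphi(h)\in\pi(h)C_\pi$. Since $C_\pi$ centralizes $M_\pi$, the map $\theta_\pi$
is $\varphi$-equivariant, and it is the required extension.

For uniqueness, consider an extension $(\varphi,\theta)$ in which $\theta$ is
non-trivial, say on $M_\pi$. By Proposition~\ref{rigid} we can conjugate it so that
$\varphi(H)\subseteq Q$ and $\theta$ is the inclusion on $M_\pi$. The other factors of
$\mathbf M$ then map to the centralizer of $X_\pi$, which is finite by
Lemma~\ref{amalgam}(3). They are generated by copies of $X$, so they map trivially.
Thus every extension with $\theta$ non-trivial is conjugate to a pair
\begin{equation}
\label{standard}
(\varphi_1,\theta_\pi)\quad\mbox{with}\quad \pi\in\Pi_Q,\quad
\varphi_1(H)\subseteq Q,\quad \varphi_1|_R=\pi|_R .
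\end{equation}
In particular $\varphi$ is then active. This proves uniqueness when $\varphi(R)=1$.

If $\varphi$ is active, every extension has $\theta$ non-trivial. Consider two of
them, $(c_s\varphi_1,c_s\theta_\pi)$ and $(c_t\varphi_2,c_t\theta_\rho)$, where
$(\varphi_1,\theta_\pi)$ and $(\varphi_2,\theta_\rho)$ are as in (\ref{standard}).
With $g=t^{-1}s$ we have $c_g\varphi_1=\varphi_2$. Both $\varphi_1$ and $\varphi_2$
have image $Q$ by $(*)$, so $g\in N_T(Q)=Q$. On $R$ we get $c_g\pi=\rho$. Hence
$\pi=\rho$ by the choice of $\Pi_Q$, and $g\in C_\pi$. Therefore
$c_g\theta_\pi=\theta_\pi$, and the two extensions coincide.
\end{proof}

\begin{proposition}
\label{large}
Under assumption $(*)$ there is a localization $\eta:H\to G$ such that $X_0$ embeds
in $G$ and every homomorphism from $H$ to a member of $\cQ$ is trivial on
$\Ker\eta$.
\end{proposition}

\begin{proof}
Let $\eta:H\to G$ be the universal map to an $f$-local group. By
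Proposition~\ref{local} every homomorphism $H\to Q\subseteq T_Q$ factors through
$\eta$, which gives the second claim. Choose $Q$ and $\pi\in\Pi_Q$, and write
$\pi=\pi'\eta$ with $\pi':G\to T_Q$. As $G$ is $f$-local, we also have
$\eta=\eta'f$ for some $\eta':K\to G$. Then $\pi'\eta'$ is the unique extension of
$\pi$ to $K$, namely $(\pi,\theta_\pi)$. This is injective on $X_\pi$, so the
composite $X_\pi\to K\to G$ is injective.
\end{proof}

\begin{theorem}
\label{main}
Let $H$ be a finite group. If $H$ is tame, then $H$ is nilpotent and every
localization of $H$ is surjective. If $H$ is wild, then every torsion-free group
embeds in some localization of $H$.
\end{theorem}

\begin{proof}
The tame case is Lemma~\ref{minimal}(1) together with Proposition~\ref{tame}. In the
wild case Lemma~\ref{minimal}(2) gives $(*)$ with $\cQ=\{Q\}$, and
Proposition~\ref{large} applies.
\end{proof}

Consequently each of the following properties of a finite group is equivalent to
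tameness: all its localizations are surjective; all are finite; all are torsion
groups; all are nilpotent; all are solvable; their cardinalities are bounded.

\begin{corollary}
\label{injective}
Let $H$ be a non-trivial finite group with trivial center, or a generalized
quaternion group of order at least $16$. For every torsion-free group $X_0$ there is
an injective localization $H\hookrightarrow G$ such that $X_0$ embeds in $G$.
\end{corollary}

\begin{proof}
In the quaternion case $(*)$ holds for $R=H'$ and $\cQ=\{H\}$, by
Example~\ref{examples}. Suppose that $Z(H)=1$. For each minimal normal subgroup $S$
choose a quotient $Q_S$ of $H$, of least order, in which $S$ has non-trivial image.
Then $H$ embeds in $\prod Q_S$. Let $\cQ$ be the set of the $Q_S$, and let $R$ be a
minimal normal subgroup for which $|Q_R|$ is largest. The image of an active
homomorphism $H\to Q_S$ has order at least $|Q_R|$, so it is all of $Q_S$. Also
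$R=[R,H]$, so the image of $R$ is not central. Thus $(*)$ holds. In both cases the
localization of Proposition~\ref{large} is injective.
\end{proof}

\noindent {\bf Question}: Does every finite non-nilpotent group have arbitrarily
large injective localizations? Our argument does not decide this in the presence of
a center.

\section{Preservation of laws}

Example~\ref{examples} shows that tame groups can have any nilpotency class.
Nevertheless, from class $3$ on, the variety they generate always contains a wild
group.

\begin{proposition}
\label{classthree}
Let $A$ be a finite group which is not nilpotent of class at most $2$. Then some
quotient of a subgroup of a finite direct power of $A$ is wild.
\end{proposition}

\begin{proof}
By Lemma~\ref{minimal}(1) we may assume that $A$ is nilpotent. Passing to a quotient,
we may assume that it is a $p$-group of class exactly $3$. Let $L$ be the free group
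on $x_1,\dots,x_{130}$ in the variety generated by $A$. It is a subgroup of a finite
power of $A$. It has class $3$, so $L'$ is abelian.

We claim that $L/(L')^p$ still has class $3$. Otherwise $[x_1,x_2,x_3]=y^p$ with
$y\in L'$. Let $\varepsilon_i$ be the endomorphism of $L$ which kills $x_i$ and fixes
the other generators. The operator
$(1-\varepsilon_1)(1-\varepsilon_2)(1-\varepsilon_3)$ on $L'$ fixes $[x_1,x_2,x_3]$.
It kills every $[x_i,x_j]$, so it maps $L'$ into $\gamma_3L$. Hence
$[x_1,x_2,x_3]\in(\gamma_3L)^p$. Applying endomorphisms of $L$ gives
$\gamma_3L=(\gamma_3L)^p$, so $\gamma_3L=1$, a contradiction.

Replace $L$ by the relatively free group $L/(L')^p$. Now $p$th powers centralize
$L'$. Also $[x^p,y]$ lies in $\gamma_3L$, so $[x^p,y^p]=[x^p,y]^p=1$. Hence the
Frattini subgroup $\Frat(L)=L'L^p$ is abelian. Put $U=L/\Frat(L)=\F_p^{130}$. The
triple commutator induces a trilinear map $U^3\to\gamma_3L$. If $e_1,\dots,e_m$ are
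linearly independent in $U$, then the elements $[e_i,e_j,e_k]$ with $i<j<k$ are
linearly independent. Indeed, every linear endomorphism of $U$ lifts to $L$, and we
can send a given triple to $x_1,x_2,x_3$ and the remaining $e_l$ to zero.

We look for a linear form $\lambda$ on $\gamma_3L$ such that
\begin{enumerate}[(i)]
\item $\lambda[V,V,V]\neq0$ for every subspace $V$ of dimension $30$;
\item $\lambda[V,V,w]\neq0$ for every subspace $V$ of codimension $29$ and every
non-zero $w\in U$.
\end{enumerate}
Choose $\lambda$ uniformly at random. There are at most $p^{30\cdot130}=p^{3900}$
subspaces in (i), and each fails with probability at most
$p^{-\binom{30}{3}}=p^{-4060}$. There are at most $p^{3900}$ pairs $(V,w)$ in (ii).
For each pair, $V$ contains vectors $e_1,\dots,e_{100}$ such that
$e_1,\dots,e_{100},w$ are independent, so the pair fails with probability at most
$p^{-\binom{100}{2}}=p^{-4950}$. Hence a suitable $\lambda$ exists.

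Let $D$ be the group of all $c\in L'$ with $\lambda[c,x]=0$ for every $x\in L$. It is
elementary abelian and contains $\gamma_3L$. Extend $\lambda$ to a linear form on $D$,
with kernel $D_0$. Since $[D,L]\subseteq D_0$, we can form $H=L/D_0$. Then
$\Frat(H)$ is abelian, $H/\Frat(H)=U$, and $\gamma_3H=D/D_0$ has order $p$. The forms
$\lambda[-,w]$ with $w\in U$ make up a space of linear forms on $H'/\gamma_3H=L'/D$
with trivial common kernel. So they are all of its linear forms.

We show that $R=H'$ and $Q=H$ satisfy (W2); condition (W1) is clear. Let $\varphi$
be an endomorphism of $H$ which is trivial on $\gamma_3H$. Its image has class at most
$2$. By (i) the induced endomorphism of $U$ has rank at most $29$; let $V$ be its
kernel. Suppose that $\varphi(H')\neq1$. Composing $\varphi$ with a non-zero linear
form on $\varphi(H')$ gives a non-zero form on $H'/\gamma_3H$, which is
$\lambda[-,w]$ for some $w\neq0$. Elements of $H$ lying over $V$ are sent by $\varphi$
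into the abelian group $\Frat(H)$. So $\lambda[V,V,w]=0$, contrary to (ii).
\end{proof}

\begin{theorem}
\label{laws}
Let $\mathcal C$ be a class of groups closed under subgroups, quotients, finite
direct products and localizations. If $\mathcal C$ contains a finite or solvable
group which is not nilpotent of class at most $2$, then $\mathcal C$ is the class of
all groups.
\end{theorem}

\begin{proof}
We may take the given group to be finitely generated. A finitely generated solvable
group either is nilpotent, and then residually finite, or has a finite non-nilpotent
quotient \cite[5.4.17, 15.5.3]{Rob}. So we may take it to be finite. By
Proposition~\ref{classthree}, $\mathcal C$ contains a wild group. By
Theorem~\ref{main} it contains all free groups, and hence all groups.
\end{proof}

\begin{corollary}
\label{varieties}
Let $\mathcal V$ be a variety generated by finite or solvable groups, other than the
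variety of all groups. Then $\mathcal V$ is closed under localization if and only if
all its members are nilpotent of class at most $2$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{laws}. Conversely, let $\eta:H\to G$ be a
localization with $H$ of class at most $2$. Then $G$ has class at most $2$ by
\cite[Theorem~3.3]{Lib2}. In such groups any word is a product of powers of the
variables and of their commutators. Setting all but one or two variables equal to
$1$, we see that any law is equivalent to laws of the forms $x^m=1$ and $[x,y]^k=1$.

The function $[x,y]^k$ on $G$ is a homomorphism in each variable. If it is trivial on
$\eta(H)$, then uniqueness of extensions, applied to one variable at a time, shows
that it is trivial on $G$. Now suppose that $H$ satisfies $x^m=1$. The identity
$(xy)^m=x^my^m[y,x]^{\binom m2}$ shows that $[x,y]^{\binom m2}=1$ in $H$, and hence in
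$G$. So $x\mapsto x^m$ is an endomorphism of $G$. It is trivial on $\eta(H)$, and
therefore trivial.
\end{proof}

\begin{remark}
For example, the law $x^n=1$ is not preserved for any $n\geq3$, and the $n$-Engel law
is not preserved for any $n\ge2$, since each holds in some finite group of class~$3$.
The only varieties we leave undecided are those in which all finite and all solvable
groups have class at most $2$, while some other member does not.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, {\em Locally presentable and accessible
categories}, Cambridge University Press, 1994.

\bibitem{Asc} M. Aschbacher, On a question of Farjoun, in: {\em Finite groups 2003},
de Gruyter, 2004, 1--27.

\bibitem{Bri} M. R. Bridson, On the semisimplicity of polyhedral isometries,
{\em Proc. Amer. Math. Soc.} {\bf 127} (1999), 2143--2146.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric spaces of non-positive
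curvature}, Springer, 1999.

\bibitem{Cas} C. Casacuberta, On structures preserved by idempotent transformations
of groups and homotopy types, {\em Contemp. Math.} {\bf 262} (2000), 39--68.

\bibitem{GRS} R. G\"obel, J. L. Rodr\'{\i}guez and S. Shelah, Large localizations of
finite simple groups, {\em J. Reine Angew. Math.} {\bf 550} (2002), 1--24.

\bibitem{GS} R. G\"obel and S. Shelah, Constructing simple groups for localizations,
{\em Comm. Algebra} {\bf 30} (2002), 809--837.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups,
{\em J. London Math. Soc.} {\bf 24} (1949), 247--254.

\bibitem{IK} S. O. Ivanov and G. Kadantsev, A non-nilpotent localization of a finite
$p$-group, arXiv:2610.16241.

\bibitem{Lib1} A. Libman, A note on the localization of finite groups,
{\em J. Pure Appl. Algebra} {\bf 148} (2000), 271--274.

\bibitem{Lib2} A. Libman, Cardinality and nilpotency of localizations of groups and
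$G$-modules, {\em Israel J. Math.} {\bf 117} (2000), 221--237.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\em Combinatorial group theory},
Springer, 1977.

\bibitem{MS} A. Martin and M. Steenbock, A combination theorem for cubulation in small
cancellation theory over free products, {\em Ann. Inst. Fourier} {\bf 67} (2017),
1613--1670.

\bibitem{OS} N. O'Sullivan, Localizations of free soluble groups,
{\em J. Group Theory} {\bf 4} (2001), 89--96.

\bibitem{Prz} A. J. Prze\'zdziecki, Large localizations of finite groups,
{\em J. Algebra} {\bf 320} (2008), 4270--4280.

\bibitem{Prz2} A. J. Prze\'zdziecki, An ``almost'' full embedding of the category of
graphs into the category of groups, {\em Adv. Math.} {\bf 225} (2010), 1893--1913.

\bibitem{Rob} D. J. S. Robinson, {\em A course in the theory of groups}, second
edition, Springer, 1996.

\bibitem{RSV} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, Non-simple localizations
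of finite simple groups, {\em J. Algebra} {\bf 305} (2006), 765--774.

\bibitem{RSV2} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, Preservation of
perfectness and acyclicity: Berrick and Casacuberta's universal acyclic space
localized at a set of primes, {\em Forum Math.} {\bf 17} (2005), 67--75;
arXiv:math/0301325.

\bibitem{Ser} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{VPH} P. Vop\v{e}nka, A. Pultr and Z. Hedrl\'{\i}n, A rigid relation exists on
any set, {\em Comment. Math. Univ. Carolinae} {\bf 6} (1965), 149--155.

\end{thebibliography}

\end{document}
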